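\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}%
  {\normalparindent}{\z@}{-\fontdimen2\font}%
  {\normalfont\bfseries}}
\makeatother
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\divg}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Soliton resolution and the Nehari inequality]{Soliton Resolution and the Nehari Inequality for the Three-Dimensional Focusing Energy-Critical Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
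\raggedbottom

\begin{abstract}
Soliton resolution along a set of times of full logarithmic density is shown to be equivalent to a one-sided Nehari inequality for the bubbles of a solution. This is proved for bounded global solutions of the three-dimensional focusing energy-critical Schr\"odinger equation with finite variance, or with finite mass and a restriction on escaping bubbles. There is no symmetry assumption and no bound on the energy or on the number of solitons. A local version covers infinite mass and type~II blowup. A global finite-variance solution whose potential $|u|^4$ is asymptotically at most critical for $-\Delta$ resolves into a fixed number of ground states, and it does so at all times below twice the ground-state energy.
\end{abstract}

\maketitle

\section{Introduction}
A focusing dispersive wave is expected to end as a finite collection of solitons together with radiation. Threshold theorems confirm this in the range where no soliton can form. For the energy-critical Schr\"odinger equation in three dimensions that range is now understood without symmetry, and the next question is what happens when there is enough energy for several solitons.

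Threshold proofs use the size of the data mainly to give a sign to a virial identity. We keep the sign and drop the size restriction. The sign is imposed on each concentrating piece of the solution separately, and equality is allowed, so that any number of solitons may be present. We show that this one-sided condition forces every piece to be a soliton, and that it is also necessary.

\paragraph{The equation and its bubbles.}
We study
\begin{equation}\label{NLS}
 (i\partial_t+\Delta)u=-|u|^4u,\qquad u(0)=u_0\in\dot H^1(\R^3).
\end{equation}
Solutions are the strong solutions of \cite{CW,KM}, with forward lifespan $[0,T_+)$. Put
\[
 A(f):=\|\nabla f\|_2^2,\qquad V(f):=\|f\|_6^6,\qquad E(f):=\tfrac12A(f)-\tfrac16V(f).
\]
The ground state $W=(1+|x|^2/3)^{-1/2}$ has $A(W)=V(W)=:G$ and $E(W)=G/3$. The sharp Sobolev inequality is $V\le G^{-2}A^3$. We call $u$ \emph{bounded} if $B:=\sup_{0\le t<T_+}\|\nabla u(t)\|_2<\infty$.

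If $T_+=\infty$, set $\tau(t):=t$ and $w:=u$. If $T_+<\infty$, a bounded solution has a weak limit $u^*$ at $T_+$, and we set $\tau(t):=T_+-t$ and $w:=u-u^*$. Write $f_{\lambda,x}:=\lambda^{-1/2}f((\cdot-x)/\lambda)$. A \emph{bubble} along $t_n\to T_+$, with parameters $(\lambda_n,x_n)$, is a nonzero weak limit in $\dot H^1$ of
\[
 \lambda_n^{1/2}w(t_n,x_n+\lambda_n\,\cdot).
\]
A \emph{solitary profile} is a function $e^{i(\theta+\xi\cdot x)}Q$, where $Q\in\dot H^1$ is a nonzero real solution of $-\Delta Q=Q^5$, and $\xi=0$ unless $Q\in L^2$. Sign-changing solutions \cite{Ding} are allowed. Sequences of parameters are \emph{orthogonal} if, for $j\ne k$,
\[
 \omega\bigl(\lambda_n^j,x_n^j;\lambda_n^k,x_n^k\bigr):=
 \frac{\lambda_n^j}{\lambda_n^k}+\frac{\lambda_n^k}{\lambda_n^j}
 +\frac{|x_n^j-x_n^k|^2}{\lambda_n^j\lambda_n^k}\longrightarrow\infty .
\]

Let $I_k$, for $k$ large, be the intervals approaching $T_+$ on which $\tau$ lies between consecutive powers of $2$. A set $\cT$ has \emph{full density} if the Ces\`aro means of $|\cT\cap I_k|/|I_k|$ tend to $1$. This is logarithmic density one. We say that $u$ \emph{resolves along} $\cT$ if every sequence $t_n\in\cT$ tending to $T_+$ has a subsequence on which
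\begin{equation}\label{resolution}
 \Bigl\|w(t_n)-\sum_{j=1}^J\phi^j_{\lambda_n^j,x_n^j}\Bigr\|_6\longrightarrow0,
\end{equation}
with $J\ge0$, solitary profiles $\phi^j$ and orthogonal parameters. Finally, put
\[
 \N(\phi):=\|\nabla|\phi|\|_2^2-\|\phi\|_6^6 .
\]
The solution satisfies the \emph{Nehari condition} if there is a set $\cT_0$ of full density such that $\N(\phi)\ge0$ for every bubble $\phi$ along times in $\cT_0$.

The main statement is the following equivalence.

\begin{theorem}\label{mainthm}
Let $u$ be a bounded solution with $T_+=\infty$ and $u_0\in H^1$. Assume one of the following.
\begin{enumerate}
\item[(a)] $|x|u_0\in L^2$.
\item[(b)] For some $\gamma<1/2$, every bubble with $|x_n|/t_n\to\infty$ has $\liminf\lambda_nt_n^\gamma>0$.
\end{enumerate}
Then $u$ resolves along a set of full density if and only if it satisfies the Nehari condition. In case \textup{(a)} the set can be chosen so that, with the parameters of \eqref{resolution} and real stationary states $Q^j$,
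\begin{equation}\label{strong}
 \Bigl\|e^{-i|x|^2/4t_n}u(t_n)-\sum_{j=1}^Je^{i\theta_j}Q^j_{\lambda_n^j,x_n^j}\Bigr\|_{\dot H^1}\longrightarrow0 .
\end{equation}
\end{theorem}

Hypothesis (b) concerns only bubbles that escape faster than linearly. It holds, for instance, if $\|u(t)\|_\infty\lesssim t^{\gamma/2}$ for large $t$. Near a fixed point, neither finite mass nor global existence is needed.

\begin{theorem}\label{localthm}
Let $u$ be a bounded solution satisfying the Nehari condition, with $T_+\le\infty$, and let $x_*\in\R^3$. There is a set $\cT$ of full density with the following property. Every sequence $t_n\in\cT$ tending to $T_+$ has a subsequence on which
\[
 \int_{|x-x_*|\le L\sqrt{\tau(t_n)}}\Bigl|\nabla\Bigl(w(t_n)-\sum_{j=1}^Je^{i\theta_j}Q^j_{\lambda_n^j,x_n^j}\Bigr)\Bigr|^2dx\longrightarrow0
 \quad\text{for all }L>0,
\]
with real stationary states $Q^j$ and orthogonal parameters. If every bubble has $|x_n-x_*|=O(\sqrt{\tau(t_n)})$, as is the case for radial $u$ and $x_*=0$, then $u$ resolves along $\cT$.
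\end{theorem}

There is a spectral way to verify the Nehari condition. Define
\[
 \beta(f):=\sup\Bigl\{\int|f|^4|h|^2:\ \|\nabla h\|_2=1\Bigr\}.
\]
Thus $\beta(f)\le1$ means that $-\Delta-|f|^4$ has no negative spectrum. One has $\beta(W)=1$ and $\beta(f)\le\|f\|_6^4/\|W\|_6^4$. Unlike the energy, $\beta$ takes the maximum over separated bubbles and not their sum. So the bound $\limsup\beta\le1$ allows arbitrarily many ground states, and it is necessary for resolution into ground states (Lemma~\ref{spectral}). Put $U(t):=e^{-i|x|^2/4t}u(t)$ and
\[
 d_J(t):=\inf_{\theta_j,\lambda_j,x_j}\Bigl[\Bigl\|U(t)-\sum_{j=1}^Je^{i\theta_j}W_{\lambda_j,x_j}\Bigr\|_{\dot H^1}
 +\sum_{j\ne k}\omega(\lambda_j,x_j;\lambda_k,x_k)^{-1}\Bigr].
\]

\begin{theorem}\label{groundthm}
Let $T_+=\infty$, $u_0\in H^1$, $|x|u_0\in L^2$, and suppose that
\[
 \limsup_{t\to\infty}\beta(u(t))\le1 .
\]
Then $u$ is bounded. There are an integer $0\le J\le E(u_0)/E(W)$ and a set $\cT$ with $|\cT\cap[0,T]|/T\to1$ such that $d_J(t)\to0$ as $t\to\infty$ in $\cT$. If $J\le1$, in particular if $E(u_0)<2E(W)$, then $d_J(t)\to0$ as $t\to\infty$ without exceptional times. If $J=0$, then $u$ scatters.
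\end{theorem}

These results fall short of the soliton resolution conjecture. We do not prove that bounded solutions satisfy the Nehari condition. Within the classes above, we prove that its failure is the only obstruction to resolution along a set of full density. We also do not identify the remainder in \eqref{resolution} with a single free wave.

\paragraph{Development of the theory.}
Scattering below the ground state was proved by Kenig and Merle \cite{KM} for radial data, by Killip and Visan \cite{KV} in dimensions at least five, and by Dodson \cite{Dodson} in dimension four. The nonradial three-dimensional case is due to Su and Zhao \cite{SZ} and to Chung and Han \cite{CH}, whose paper is our starting point. Duyckaerts and Merle \cite{DM} classified radial solutions at the threshold energy. Chen and Wang \cite{ChW} removed the symmetry on the lower kinetic branch in dimension three. Nakanishi and Roy \cite{NR} treated radial solutions slightly above the threshold. All of these results involve at most one ground state. We use \cite{SZ,CH,ChW} for the case $J=1$ of Theorem~\ref{groundthm}.

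At arbitrary energy, Duyckaerts, Kenig and Merle \cite{DKM} showed that a bounded nonscattering solution has a weak limit with the compactness property. They pointed out that the rigidity needed to identify this limit is not known for \eqref{NLS}. Tao \cite{Tao} obtained a compact attractor for subcritical equations in high dimensions. For the wave equation the virial identity has a sign at all energies. This leads to resolution along a sequence of times in the work of Jia and Kenig \cite{JK} and of Duyckaerts, Jia, Kenig and Merle \cite{DJKM}, and we borrow their selection of times by a maximal function. Chung and Han \cite{CH2} constructed a solution of \eqref{NLS} that approaches two inequivalent stationary states along two sequences of times. The profiles in a resolution therefore cannot in general be fixed in advance.

\paragraph{The obstacles above the threshold.}
The interaction estimates of \cite{SZ,CH,ChW} need positivity of the stress tensor in every direction, or on every plane. The Nehari inequality controls only its trace. The Hessian of our multiplier must therefore be isotropic on every bubble, wherever the bubble is.

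The bubbles also have unrelated scales and velocities. A bilinear interaction functional weights each of them by the nearby mass, which may tend to zero for a concentrating bubble. We need weights that stay of size one.

Finally, a weak limit at a given scale is not known to be a strong solution, because a smaller bubble may expand into it. Rigidity has to be proved for weak solutions.

\paragraph{The multipliers and the closure.}
For bubbles that move at most linearly, we use the virial identity, the pseudoconformal law \cite{GV} and Graf's propagation observable \cite{Graf}. Logarithmic cutoffs make their Hessians almost isotropic.

For faster bubbles we introduce a nonlinear multiplier. It is the Moreau--Yosida regularization, in the mass coordinate, of the one-dimensional interaction functional of \cite{PV,CGT}. It is computed by the projection onto monotone maps known from sticky-particle dynamics \cite{BG,NS}. Its derivative equals one wherever the mass is dense, and convexity gives its time dependence a favorable sign.

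Each identity shows that, at most times, the current of a bubble is a constant multiple of its density. A rigidity lemma for weak solutions then identifies the bubble.

\paragraph{Conventions.}
We write $\rho:=|u|^2$ and $j:=\im(\bar u\nabla u)$. The letter $e$ denotes a coordinate direction, with coordinate $x_e$. Constants may depend on $B$, and on the mass $M$ when it is finite. We pass to subsequences without changing notation. Solutions satisfy, in distributions,
\begin{equation}\label{laws}
 \partial_t\rho+2\divg j=0,\qquad
 \partial_tj+\divg\bigl(2\re(\nabla\bar u\otimes\nabla u)\bigr)
 =\nabla\bigl(\tfrac12\Delta\rho+\tfrac23\rho^3\bigr).
\end{equation}
For the local and stability theory we refer to \cite{CW,KM,TV}.

\paragraph{Organization.}
Section~2 treats weak limits and the selection of times. Section~3 contains the linear multipliers, and proves Theorem~\ref{localthm} and case (a) of Theorem~\ref{mainthm}. Section~4 constructs the nonlinear multiplier and proves case (b). Section~5 proves Theorem~\ref{groundthm}.

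\section{Weak Limits and Time Selection}
Throughout this section $u$ is a bounded solution.

\subsection{Scales and decoupling}
We first show that all bubbles lie below the parabolic scale.

\begin{lemma}\label{scales}
For every $L>0$,
\begin{equation}\label{parabolic}
 \sup_{x}\|u(t)\|_{L^2(B(x,L\sqrt{\tau(t)}))}=o\bigl(\sqrt{\tau(t)}\bigr)\qquad(t\to T_+).
\end{equation}
Every bubble satisfies $\lambda_n^2=o(\tau(t_n))$. If the mass is finite, then $\lambda_n$ is bounded.
\end{lemma}
\begin{proof}
Let $\chi_R$ be a standard cutoff to a ball of radius $R$ with any center. By \eqref{laws},
\begin{equation}\label{localmass}
 \bigl|\|\chi_Ru(t)\|_2-\|\chi_Ru(t')\|_2\bigr|\lesssim|t-t'|/R .
\end{equation}
For fixed $f\in L^6$ one has $\|\chi_Rf\|_2=o(R)$ as $R\to0$ or $R\to\infty$, uniformly in the center.

If $T_+=\infty$, take $t'=0$. For $r\gtrsim\sqrt t$ and $R=Kr$ with $K\ge1$, this gives
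\[
 \|u(t)\|_{L^2(B(x,r))}\le o(Kr)+Cr/K .
\]
Letting first $t$ and then $K$ tend to infinity, we obtain \eqref{parabolic} and exclude bubbles with $\lambda_n^2\gtrsim t_n$.

Let $T_+<\infty$. Since $\partial_tu$ is bounded in $\dot H^{-1}$, interpolation gives
\begin{equation}\label{holder}
 \|u(t)-u(t')\|_2\lesssim|t-t'|^{1/2}.
\end{equation}
Hence $u^*$ exists and $\|w(t)\|_2\lesssim\sqrt\tau$, so every bubble has $\lambda_n^2\lesssim\tau(t_n)$. The previous argument with $t'\to T_+$ gives \eqref{parabolic} and excludes $\lambda_n^2\sim\tau(t_n)$.

The last assertion holds because a bubble carries mass $\gtrsim\lambda_n^2$.
\end{proof}

In particular, when $T_+<\infty$, a bubble is also the weak limit of the rescalings of $u(t_n)$.

By G\'erard's theorem \cite{Gerard}, a bounded sequence $f_n$ in $\dot H^1$ has a subsequence with
\begin{equation}\label{profiles}
 f_n=\sum_{j\le J}\phi^j_{\lambda_n^j,x_n^j}+r_n^J,\qquad
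 \lim_{J\to\infty}\limsup_{n\to\infty}\|r_n^J\|_6=0 .
\end{equation}
The parameters are orthogonal, $\phi^j$ is the weak limit of the corresponding rescalings of $f_n$, and $\sum_jA(\phi^j)\le\limsup A(f_n)$. Any nonzero weak limit of rescalings of $f_n$ is a dilate and translate of some $\phi^j$.

A solitary profile has $A\ge G$ and $\N=0$. Therefore $u$ resolves along $\cT$ if and only if every bubble along $\cT$ is a solitary profile. This already proves the necessity of the Nehari condition in Theorem~\ref{mainthm}.

For $f\in\dot H^1$, let $p:=\im(\bar f\nabla f)/|f|$ on $\{f\ne0\}$ and $p:=0$ elsewhere. Define
\[
 A_e(f):=\inf_{\xi\in\R}\|(\partial_e-i\xi)f\|_2^2,\qquad
 \cP(f):=\inf_{\xi\in\R^3}\bigl\|p-\xi|f|\bigr\|_2^2 .
\]
The pointwise identity $|(\partial_e-i\xi)f|^2=|\partial_e|f||^2+|p_e-\xi|f||^2$ gives
\begin{equation}\label{trace}
 \sum_e\bigl(A_e(f)-\tfrac13V(f)\bigr)=\N(f)+\cP(f).
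\end{equation}
The Pohozaev identity with multiplier $x_e\partial_eQ$ gives
\begin{equation}\label{poh}
 A_e(\phi)=\tfrac13V(\phi)\quad\text{for every solitary profile $\phi$ and every }e.
\end{equation}

\begin{lemma}[Decoupling]\label{decoupling}
Assume \eqref{profiles}.
\begin{enumerate}
\item[(i)] Let $0\le a_n\le1$, and suppose that $\lambda_n^j\|\nabla a_n\|_\infty\to0$ and $a_n(x_n^j)\to a^j$ for every $j$. Then
\begin{align*}
 \int a_n|f_n|^6&\longrightarrow\sum_ja^jV(\phi^j),\\
 \int a_n|\nabla f_n|^2&=\sum_{j\le J}a^jA(\phi^j)+\int a_n|\nabla r_n^J|^2+o(1).
\end{align*}
\item[(ii)] Given $J$ and $\varepsilon>0$, there are, along a subsequence, pairwise disjoint sets $\Omega_n^j\subset B(x_n^j,C\lambda_n^j)$, $j\le J$, with $C$ independent of $n$, such that for every $e$
\[
 \liminf_{n\to\infty}\ \inf_{\xi\in\R}\int_{\Omega_n^j}|(\partial_e-i\xi)f_n|^2\ge A_e(\phi^j)-\varepsilon .
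\]
\end{enumerate}
\end{lemma}
\begin{proof}
In the frame of the $j$th profile, $a_n$ tends to $a^j$ locally uniformly, and for $j\le J$ the remainder $r_n^J$ tends weakly to zero. Expanding and using orthogonality gives (i).

For (ii), work in the frame of the $j$th profile. Along a subsequence, the centers of the smaller profiles among the first $J$ either leave every compact set or converge to finitely many points. Let $\Omega^j$ be a large ball with small balls about these points removed, and let $\Omega_n^j$ be its image in the original variables. By orthogonality these sets are disjoint for large $n$.

Take $\Omega^j$ so large that $\phi^j\ne0$ in $L^2(\Omega^j)$. The rescaled $f_n$ converge to $\phi^j$ strongly in $L^2(\Omega^j)$, so the rescaled minimizers $\xi$ are bounded. By weak lower semicontinuity, the lower limit is at least $\inf_\xi\int_{\Omega^j}|(\partial_e-i\xi)\phi^j|^2$. As $\Omega^j$ exhausts $\R^3$ minus the points, this tends to $A_e(\phi^j)$, by Fatou's lemma and the boundedness of the minimizers.
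\end{proof}

\subsection{Rigidity of limits without internal current}
Let $\phi$ be a bubble. By Lemma~\ref{scales}, the solutions
\[
 u_n(s,y):=\lambda_n^{1/2}u(t_n+\lambda_n^2s,x_n+\lambda_ny)
\]
are defined on intervals that exhaust $\R$. They satisfy \eqref{holder} uniformly. Along a subsequence, $u_n(s)\rightharpoonup v(s)$ in $\dot H^1$ for every $s$. The limit $v$ is bounded and weakly continuous, solves \eqref{NLS} in distributions, and has $v(0)=\phi$. We call it a \emph{limit solution}.

The continuity equation and the bounds \eqref{localmass} and \eqref{holder} pass to $v$. Hence the mass of $v$, finite or infinite, is constant. By \eqref{laws},
\[
 \Bigl|\frac d{ds}\int\chi_R\im(\bar u_n\nabla u_n)\Bigr|\lesssim R^{-1}.
\]
Letting $n\to\infty$ and then $R\to\infty$ shows that the momentum of $v$ is constant when its mass is finite.

\begin{lemma}[Rigidity]\label{rigidity}
If a limit solution satisfies $\cP(v(s))=0$ for almost every $s$, then
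\[
 v(s,y)=e^{i(\theta+\xi\cdot y-|\xi|^2s)}Q(y-2\xi s),
\]
where $e^{i(\theta+\xi\cdot y)}Q$ is a solitary profile.
\end{lemma}
\begin{proof}
\emph{1. Removal of the velocity.} For almost every $s$ we have $\im(\bar v\nabla v)=\xi(s)|v|^2$. If the mass is infinite, then $\xi(s)=0$, because $p\in L^2$. If it is finite, then $\xi(s)$ is the momentum divided by the mass. It is therefore constant, and a Galilean transformation removes it.

By weak continuity the current now vanishes for every $s$. The continuity equation shows that $g:=|v(s)|$ does not depend on $s$. Since $v$ is weakly continuous with constant $L^6$ norm, $v\in C(\R;L^6)$.

\emph{2. Regularity.} We use the standard unconditional uniqueness argument, as in \cite{CKSTT,TV}. Let $\tilde v$ be the strong solution with $\tilde v(s_0)=v(s_0)$, and put $d:=v-\tilde v$. On a short interval $I\ni s_0$, \eqref{holder} gives $d\in L^\infty_s(L^2\cap L^6)$. Also
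\[
 |(i\partial_s+\Delta)d|\lesssim(|v|^4+|\tilde v|^4)|d| .
\]
By continuity in $L^6$, the coefficient is the sum of a term of size at most $\varepsilon$ in $L^\infty_sL^{3/2}_y$ and a bounded term. The endpoint Strichartz estimate \cite{KT} gives
\[
 \|d\|_{L^\infty L^2\cap L^2L^6}\lesssim\varepsilon\|d\|_{L^2L^6}+C_\varepsilon|I|\,\|d\|_{L^\infty L^2}.
\]
So $d=0$ near $s_0$. Strong solutions have $\nabla v\in L^2_{\rm loc}L^6$. Hence $v(s)\in W^{1,6}$ for some $s$, and $g$ is bounded and continuous.

\emph{3. A single frequency.} Let $\Omega$ be a component of $\{g>0\}$. Since the current vanishes, $\nabla(v(s)/g)=0$ on $\Omega$, so $v(s)=\zeta_\Omega(s)g$ there. Test the equation against $\chi\in C_c^\infty(\Omega)$ with $\int\chi g\ne0$. This gives $\zeta_\Omega(s)=\zeta_\Omega(0)e^{i\kappa_\Omega s}$ for a real constant $\kappa_\Omega$.

Fix a component $\Omega_0$, put $\kappa:=\kappa_{\Omega_0}$, and let
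\[
 Q:=\lim_{S\to\infty}\frac1S\int_0^Se^{-i\kappa s}v(s)\,ds .
\]
The limit exists in $L^6$ and belongs to $\dot H^1$. It equals $v(0)$ on the components with $\kappa_\Omega=\kappa$ and vanishes elsewhere. Averaging the equation gives
\begin{equation}\label{elliptic}
 \Delta Q+g^4Q=\kappa Q .
\end{equation}
The potential is bounded and $Q\ne0$. By unique continuation, $Q$ cannot vanish on an open set. Hence all the $\kappa_\Omega$ equal $\kappa$, and $v=e^{i\kappa s}Q$.

\emph{4. The profile.} After multiplication by a constant phase, $Q$ is real on $\Omega_0$. Then $\im Q$ solves \eqref{elliptic} and vanishes on $\Omega_0$, so $Q$ is real everywhere.

Suppose that $\kappa\ne0$. Then $Q\in\dot H^1\cap\dot H^{-1}\subset L^2$. The Nehari and Pohozaev identities give
\[
 V(Q)-A(Q)=\kappa\|Q\|_2^2,\qquad V(Q)-A(Q)=3\kappa\|Q\|_2^2,
\]
which is impossible. Thus $\kappa=0$.
\end{proof}

\subsection{From time averages to all scales}
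Let $\cC$ be one of three classes of bubbles: all bubbles, those with $|x_n|=O(t_n)$, or those with $|x_n-x_*|=O(\sqrt{\tau(t_n)})$. By Lemma~\ref{scales}, each class is unchanged when $t_n$ is replaced by $t_n+\lambda_n^2s$.

Let $\Xi$ be a locally integrable function of time that is bounded below. We say that $\Xi$ \emph{detects $\cC$ on} $\cT_0$ if, for every sequence $t_n\in\cT_0$ tending to $T_+$,
\[
 \liminf\Xi(t_n)\ge0,\qquad
 \liminf\Xi(t_n)\ge\cP(\phi)\quad\text{for every bubble $\phi\in\cC$ along }t_n .
\]
We say that $\Xi$ has \emph{nonpositive mean} if the upper limit of its averages over $[t_0,t]$, as $t\to T_+$, is at most $0$. The averages may be taken with respect to $dt/\tau$ or to the comparable measure $\sum_k\mathbf 1_{I_k}dt/|I_k|$.

\begin{proposition}\label{selection}
Suppose that $\Xi$ detects $\cC$ on $\cT_0$, and put $F:=|\Xi|+\mathbf 1_{\cT_0^c}$.
\begin{enumerate}
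\item[(i)] Suppose that the average of $F$ over $I_{k-1}\cup I_k\cup I_{k+1}$ tends to zero along an infinite set $\mathcal K$ of indices. Then there is $\cT\subset\cT_0$, with $|\cT\cap I_k|/|I_k|\to1$ along $\mathcal K$, such that $\Xi\to0$ on $\cT$ and every bubble of class $\cC$ along $\cT$ has a solitary wave as a limit solution.
\item[(ii)] If $\cT_0$ has full density and $\Xi$ has nonpositive mean, then such a set $\cT$ exists with full density.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Selection.} Put
\[
 F^*(t):=\sup_{0<r<\tau(t)/4}\frac1r\int_{t-r}^{t+r}F .
\]
For $k\in\mathcal K$, bound the average in (i) by $\varepsilon_k^2$, where $0<\varepsilon_k\to0$. By the weak $(1,1)$ maximal inequality, $F+F^*\le\varepsilon_k$ on $I_k$ outside a set of measure $C\varepsilon_k|I_k|$. Let $\cT$ be the union of these good sets over large $k\in\mathcal K$.

\emph{Identification.} Take a bubble of class $\cC$ along $t_n\in\cT$, with limit solution $v$. Since $\lambda_n^2=o(\tau(t_n))$ and $F^*(t_n)\to0$, we have $F(t_n+\lambda_n^2s)\to0$ in $L^1_{\rm loc}(ds)$. Along a subsequence the convergence holds for almost every $s$. For such $s$ the times $t_n+\lambda_n^2s$ eventually lie in $\cT_0$, and $\Xi\to0$ along them. The function $v(s)$ is a bubble of class $\cC$ along these times, so $\cP(v(s))=0$. Lemma~\ref{rigidity} proves (i).

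\emph{Full density.} The negative part of $\Xi$ is bounded and tends to zero on $\cT_0$. Under the assumptions of (ii), its mean therefore tends to zero. So do the means of $|\Xi|=\Xi+2\Xi_-$ and of $F$. The hypothesis of (i) then holds along a set of indices of density one.
\end{proof}

It remains to find functions of nonpositive mean that detect the bubbles.

\section{Isotropic Virial Identities}
In this section and the next, $u$ satisfies the Nehari condition on $\cT_0$. Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $K\ge1$ put $\psi_K(y):=\chi(K^{-1}\log|y|)$. Then
\begin{equation}\label{logcut}
 \begin{gathered}
 \psi_K=1\text{ on }\{|y|\le e^K\},\qquad\psi_K=0\text{ on }\{|y|\ge e^{2K}\},\\
 |y|^m|D^m\psi_K(y)|\lesssim_mK^{-1}\quad(m\ge1).
 \end{gathered}
\end{equation}

\subsection{The parabolic region}
\begin{proof}[Proof of Theorem~\ref{localthm}]
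\emph{1. The mean.} Take $x_*=0$. On $I_k$ put $\delta:=|I_k|$ and $a(x):=\psi_K(x/\sqrt\delta)$. By \eqref{laws}, \eqref{logcut} and Hardy's inequality,
\[
 \frac d{dt}\int a\,x\cdot j=2\int a\,(|\nabla u|^2-|u|^6)+O(K^{-1}).
\]
For fixed $K$, \eqref{parabolic} gives $\int a\,x\cdot j=o(\delta)$ on $I_k$. Let $K=K_k\to\infty$ so slowly that this remains true. When $T_+<\infty$, require also that $e^{2K}\sqrt\delta\to0$. The contribution of $u^*$ on the support of $a$ is then $o(1)$. In both cases the average over $I_k$ of
\[
 \Xi_1(t):=\int a\,(|\nabla w|^2-|w|^6)
\]
tends to zero.

\emph{2. Detection.} Let $t_n\in\cT_0$, and decompose $w(t_n)$ as in \eqref{profiles}. Lemma~\ref{scales} allows us to apply Lemma~\ref{decoupling}(i), which gives
\begin{equation}\label{Xi1}
 \Xi_1(t_n)=\sum_{j\le J}a^jA(\phi^j)-\sum_ja^jV(\phi^j)+\int a\,|\nabla r_n^J|^2+o(1).
\end{equation}
For each profile, $A-V=\N+\|p\|_2^2\ge\cP$. Also $a^j=1$ when $|x_n^j|=O(\sqrt{\tau(t_n)})$. Letting $J\to\infty$ shows that $\Xi_1$ detects this class on $\cT_0$.

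\emph{3. Convergence.} Take $\cT$ from Proposition~\ref{selection}(ii), and let $t_n\in\cT$. Since $\Xi_1(t_n)\to0$, every profile with $a^j>0$ has $p=0$ and $A=V$. In particular it has $A\ge G$, so there are finitely many such profiles. Choose $J$ to include them all. Then \eqref{Xi1} gives $\int a|\nabla r_n^J|^2\to0$.

The profiles with $|x_n^j|=O(\sqrt{\tau(t_n)})$ are solitary, with $\xi=0$ because $p=0$. The other profiles with $j\le J$ have vanishing gradient on $\{|x|\le L\sqrt{\tau(t_n)}\}$. This proves the first assertion. If all bubbles are in the class, they are all solitary and $u$ resolves along $\cT$.

For radial $u$, a bubble with $|x_n|/\lambda_n\to\infty$ would produce, by rotation, arbitrarily many orthogonal profiles of the same size. So $|x_n|=O(\lambda_n)$.
\end{proof}

\subsection{The ballistic region}
From now on $T_+=\infty$ and $M=\|u_0\|_2^2<\infty$. Write $D_t:=\nabla-ix/(2t)$. For a $1$-Lipschitz weight $m\ge0$, \eqref{laws} gives
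\begin{equation}\label{moment}
 \|mu(t)\|_2\le\|mu_0\|_2+2Bt .
\end{equation}

\begin{proposition}\label{ballistic}
There is a set $\cT_1\subset\cT_0$ of full density along which every bubble with $|x_n|=O(t_n)$ is a solitary profile.
\end{proposition}
\begin{proof}
\emph{1. The mean.} Let $f$ be the bounded radial function with $f(0)=0$ and $\nabla f(y)=y\psi_K(y)$. Put $y:=x/t$ and
\[
 \Gamma(t):=\frac d{dt}\int tf(x/t)\rho=\int\bigl[(f-y\cdot\nabla f)\rho+2\nabla f\cdot j\bigr].
\]
Then $|\Gamma|\le C_K$, and \eqref{laws} gives
\[
 t\Gamma'=\int\Bigl[4D^2f:\re(\overline{D_tu}\otimes D_tu)-\tfrac43\Delta f\,|u|^6-t^{-2}\Delta^2f\,\rho\Bigr],
\]
where the derivatives of $f$ are evaluated at $y$.

By \eqref{logcut}, $D^2f=\psi_KI+O(K^{-1})\mathbf 1_{\{|y|\le e^{2K}\}}$. Apply \eqref{moment} with $m=\min\{|x|,e^{2K}t\}$. Dominated convergence gives $\|mu_0\|_2=o(t)$. Hence $\int_{|y|\le e^{2K}}|D_tu|^2\le C$ for large $t$, with $C$ independent of $K$. There are therefore times $T_K$ such that, for $T_K\le t_1<t_2$,
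\[
 \Bigl|\int_{t_1}^{t_2}\!\!\int\psi_K(x/t)\bigl(|D_tu|^2-|u|^6\bigr)\,dx\,\frac{dt}t\Bigr|
 \le C_K+\frac CK\log\frac{t_2}{t_1}.
\]
Take $K$ integer, and let $T_K$ increase so fast that $C_1+\dots+C_K\le K^{-1}\log T_K$. Define
\[
 \Xi_2(t):=\int\psi_K(x/t)\bigl(|D_tu|^2-|u|^6\bigr)\qquad(T_K\le t<T_{K+1}).
\]
The mean of $\Xi_2$ tends to zero.

\emph{2. Detection.} Let $t_n\in\cT_0$, and decompose $u(t_n)$. On the set $\Omega_n^j$ of Lemma~\ref{decoupling}(ii), replacing $x$ by $x_n^j$ in $D_{t_n}u$ costs $O((\lambda_n^j)^2/t_n)=o(1)$ in $L^2$. The weight tends to a constant $a^j$ there. Discard the kinetic term outside these sets, and use Lemma~\ref{decoupling}(i) for the potential term. By \eqref{trace},
\begin{equation}\label{Xi2}
 \liminf\Xi_2(t_n)\ge\sum_ja^j\bigl(\N(\phi^j)+\cP(\phi^j)\bigr).
\end{equation}
Here $a^j=1$ if $|x_n^j|=O(t_n)$. Proposition~\ref{selection}(ii) completes the proof.
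\end{proof}

\subsection{Finite variance}
Suppose that $|x|u_0\in L^2$. By \eqref{moment}, $\|xu(t)\|_2\lesssim t$ for $t\ge1$. Hence $U(t)=e^{-i|x|^2/4t}u(t)$ is bounded in $\dot H^1$, with $A(U(t))=\|D_tu\|_2^2$. Put
\[
 H(t):=2E(U(t)),\qquad\Xi_0(t):=A(U(t))-V(U(t)).
\]
With $\mathcal I:=\int|x|^2\rho$, one has $\mathcal I''=8(A(u)-V(u))$ and
\[
 H=2E(u_0)-\frac{\mathcal I'}{4t}+\frac{\mathcal I}{4t^2}.
\]
Differentiation gives the pseudoconformal law in the form
\begin{equation}\label{pc}
 tH'(t)=-2\,\Xi_0(t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{mainthm} in case \textup{(a)}]
\emph{1. Resolution.} Since $H$ is bounded, the mean of $\Xi_0$ tends to zero. The proof of \eqref{Xi2}, with weight $1$, shows that $\Xi_0$ detects all bubbles on $\cT_0$. Proposition~\ref{selection}(ii) gives a set $\cT$ of full density along which $u$ resolves and $\Xi_0\to0$.

\emph{2. Strong convergence.} Let $t_n\in\cT$, and write the profiles in \eqref{resolution} as $\phi^j=e^{i(\theta_j+\xi_j\cdot y)}Q^j$. The bound $\|xu(t_n)\|_2\lesssim t_n$ shows that $\lambda_n^jx_n^j/(2t_n)$ is bounded. Let $\eta_j$ be its limit along a subsequence.

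Up to a constant phase, the rescalings of $U(t_n)$ converge weakly to
\[
 \tilde\phi^j:=e^{i(\xi_j-\eta_j)\cdot y}Q^j\in\dot H^1 .
\]
If $Q^j\notin L^2$, this forces $\xi_j=\eta_j$. Let $\tilde r_n$ be $U(t_n)$ minus the sum of these rescaled profiles. By orthogonality and $A(Q^j)=V(Q^j)$,
\[
 \Xi_0(t_n)=\sum_{j:\,Q^j\in L^2}|\xi_j-\eta_j|^2\|Q^j\|_2^2+A(\tilde r_n)+o(1).
\]
Hence $\xi_j=\eta_j$ for every $j$, and $A(\tilde r_n)\to0$. This is \eqref{strong}.
\end{proof}

\section{A Convex Multiplier in the Mass Coordinate}
Without finite variance, a small bubble may leave every cone $\{|x|\le Lt\}$. To follow it, we let the density choose the multiplier.

\subsection{Construction}
Let $\sigma>0$ be a continuous function on $\R$ with integral $M$ and finite second moment. Put
\[
 m(z):=\int_{-\infty}^z\sigma,\qquad X:=m^{-1}\in L^2(0,M),
\]
and let $\mu$ denote the variable in $(0,M)$. Let $P$ be the projection in $L^2(0,M)$ onto the closed convex cone of nondecreasing functions. It is known that $Pf$ is the derivative of the greatest convex minorant of the primitive of $f$; see \cite{NS}. For $h>0$ define
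\[
 \mathcal B(X):=X-P(X-h\mu),\qquad b:=\mathcal B(X)\circ m .
\]
Since $\mathcal B(X)=h\mu+(I-P)(X-h\mu)$, the map $\mathcal B$ is $1$-Lipschitz and monotone on $L^2(0,M)$:
\begin{equation}\label{monotone}
 \langle\mathcal B(X)-\mathcal B(Y),X-Y\rangle\ge0 .
\end{equation}

\begin{lemma}[Unit slope on dense sets]\label{slope}
The function $b$ is Lipschitz, with $0\le b'\le1$ and $0\le b\le hM$. Moreover, $b'(z)=1$ whenever
\begin{equation}\label{dense}
 \int_{z-r}^{z+r}\sigma>\frac{4r}h\quad\text{for some }r>0 .
\end{equation}
\end{lemma}
\begin{proof}
\emph{The contact set.} Put $f:=X-h\mu$, let $\Phi$ be its primitive, and let $C\subset(0,M)$ be the set where $\Phi$ touches its convex minorant. The function $f$ is continuous, and tends to $-\infty$ at $0$ and to $+\infty$ at $M$. Hence no component of $(0,M)\setminus C$ reaches an endpoint. The function $Pf$ is continuous, equals $f$ on $C$, and is constant on each component of the complement.

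It follows that $b$ is continuous, equals $hm$ on $X(C)$, and has slope one on each complementary interval. So $b$ is nondecreasing, with values in $[0,hM]$. The function $z-b(z)=(Pf)(m(z))$ is also nondecreasing, which gives $0\le b'\le1$.

\emph{Contact points are not dense.} Let $\mu_*\in C$ and $z_*:=X(\mu_*)$. The graph of $\Phi$ lies above its tangent at $\mu_*$. For $\mu>\mu_*$ this says that
\[
 \int_{\mu_*}^\mu\bigl(X(\mu')-z_*-h(\mu'-\mu_*)\bigr)\,d\mu'\ge0 .
\]
Since $X$ increases, $X(\mu)-z_*\ge h(\mu-\mu_*)/2$. Equivalently, $\int_{z_*}^{z_*+r}\sigma\le2r/h$ for all $r>0$. The same bound holds on the left. A point satisfying \eqref{dense} therefore lies in a complementary interval.
\end{proof}

\subsection{The virial inequality}
Let $\tilde u\ne0$ be a solution of finite mass $M$ and finite variance on a compact interval $[t_1,t_2]$. Fix $e$, and write $z$ for the coordinate $x_e$. Put
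\[
 \kappa(z):=\frac1{\pi\ell}\operatorname{sech}\frac z\ell,\qquad\ell\ge1 .
\]
Then $\int\kappa=1$, $|\kappa'|\le\kappa/\ell$ and $|\kappa''|\lesssim\kappa/\ell^2$. For a function $g$ on $\R^3$ write
\[
 [g](z):=\int\kappa(z-x_e)g(x)\,dx .
\]
Define
\[
 \sigma:=[|\tilde u|^2]>0,\qquad q:=2[\im(\bar{\tilde u}\,\partial_e\tilde u)],
\]
and
\begin{equation}\label{Theta}
 \Theta:=[|\partial_e\tilde u|^2]-\frac{q^2}{4\sigma}
 =\inf_{\xi\in\R}\bigl[|(\partial_e-i\xi)\tilde u|^2\bigr]\ge0 .
\end{equation}
Let $b(t,\cdot)$ be the multiplier associated with $\sigma(t,\cdot)$.

\begin{lemma}[Convex virial inequality]\label{convexvirial}
If $\|\nabla\tilde u\|_2\le\tilde B$ on $[t_1,t_2]$, then
\[
 \int_{t_1}^{t_2}\!\!\int_\R\partial_zb\,\bigl(\Theta-\tfrac13[|\tilde u|^6]\bigr)\,dz\,dt
 \le hM^{3/2}\tilde B+\frac{CM(t_2-t_1)}{\ell^2},
\]
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
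\emph{1. Lagrangian equations.} Convolving \eqref{laws} gives
\[
 \sigma_t+q_z=0,\qquad q_t+(q^2/\sigma+\Pi)_z=0,\qquad
 \Pi:=4\Theta-\tfrac43[|\tilde u|^6]-\sigma_{zz}.
\]
The functions $\sigma$ and $q$ are $C^1$ in $t$ and smooth in $z$. Differentiating $m(t,X(t,\mu))=\mu$ gives
\[
 X_t=(q/\sigma)\circ X,\qquad X_{tt}=-(\Pi_z/\sigma)\circ X .
\]
By Cauchy--Schwarz and the bound on $\kappa'$,
\[
 q^2/\sigma+|(q^2/\sigma)_z|\lesssim[|\partial_e\tilde u|^2].
\]
Hence $\|X_{tt}\|_{L^1(0,M)}=\|\Pi_z\|_{L^1(\R)}$ is bounded. Also $\|X_t\|_2^2=\int q^2/\sigma$ is continuous in $t$, by dominated convergence. Since $X_t$ is pointwise continuous in $t$, we obtain $X\in C^1([t_1,t_2];L^2(0,M))$.

\emph{2. The sign of the moving multiplier.} Put
\[
 Z(t):=\langle\mathcal B(X),X_t\rangle=\int bq\,dz,\qquad|Z|\le2hM^{3/2}\tilde B .
\]
Take a partition $(s_i)$ of $[t_1,t_2]$, and write $\mathcal B_i:=\mathcal B(X(s_i))$. Then
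\[
 Z(s_{i+1})-Z(s_i)=\langle\mathcal B_{i+1}-\mathcal B_i,X_t(s_{i+1})\rangle
 +\int_{s_i}^{s_{i+1}}\langle\mathcal B_i,X_{tt}(s)\rangle\,ds .
\]
In the first term, replace $X_t(s_{i+1})$ by the difference quotient of $X$ on $[s_i,s_{i+1}]$. The new term is nonnegative by \eqref{monotone}. The error is $o(s_{i+1}-s_i)$ uniformly in $i$, because $\mathcal B$ is Lipschitz and $X\in C^1_tL^2$.

In the second term, $\mathcal B_i$ is bounded by $hM$ and tends to $\mathcal B(X(s))$ in $L^2$ as the mesh tends to zero. Dominated convergence gives
\[
 Z(t_2)-Z(t_1)\ge\int_{t_1}^{t_2}\langle\mathcal B(X),X_{tt}\rangle\,dt
 =\int_{t_1}^{t_2}\!\!\int_\R\partial_zb\;\Pi\,dz\,dt .
\]
Finally, $\bigl|\int\partial_zb\,\sigma_{zz}\bigr|\lesssim M/\ell^2$ by Lemma~\ref{slope}.
\end{proof}

\subsection{Escaping bubbles}
\begin{proof}[Proof of Theorem~\ref{mainthm} in case \textup{(b)}]
\emph{1. The mean.} We may assume that $u\ne0$. On $I_k=[T,2T]$, stability provides a nonzero finite-variance solution $\tilde u$ with $\sup_{I_k}\|\tilde u-u\|_{H^1}\le1/k$. Defined in this way on each $I_k$, the function $\tilde u$ has the same bubbles as $u$. Choose
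\[
 \ell:=\log T,\qquad h:=T/\log T .
\]
Let $b_e$ and $\Theta_e$ be the multiplier and the function \eqref{Theta} for the direction $e$, and let $[\cdot]_e$ be the corresponding average. Put
\[
 \Xi_3(t):=\sum_e\int_\R\partial_zb_e\,\bigl(\Theta_e-\tfrac13[|\tilde u|^6]_e\bigr)\,dz .
\]
This function is bounded below by $-V(\tilde u)$. By Lemma~\ref{convexvirial}, its average over $I_k$ is at most $C/\log T$. So $\Xi_3$ has nonpositive mean.

\emph{2. The weights of the profiles.} Let $t_n\in\cT_1$, with $\cT_1$ as in Proposition~\ref{ballistic}, and decompose $\tilde u(t_n)$. The weights
\[
 a_{e,n}(x):=\int\partial_zb_e(t_n,z)\,\kappa(z-x_e)\,dz
\]
take values in $[0,1]$ and are $\ell^{-1}$-Lipschitz. The scales $\lambda_n^j$ are bounded and $\ell\to\infty$. Along a subsequence, $a_{e,n}(x_n^j)\to a_e^j$ for all $e$ and $j$, and Lemma~\ref{decoupling}(i) applies to the potential term.

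On the set $\Omega_n^j$ of Lemma~\ref{decoupling}(ii) we have $\kappa(z-x_e)\ge(1-o(1))\kappa(z-x^j_{n,e})$, uniformly in $z$. Since these sets are disjoint, \eqref{Theta} gives
\[
 \Theta_e(t_n,z)\ge(1-o(1))\sum_{j\le J}\kappa(z-x_{n,e}^j)\,
 \inf_{\xi\in\R}\int_{\Omega_n^j}|(\partial_e-i\xi)\tilde u(t_n)|^2 .
\]
Integrate against $\partial_zb_e$, and then let $\varepsilon\to0$ and $J\to\infty$. We obtain
\begin{equation}\label{Xi3}
 \liminf\Xi_3(t_n)\ge\sum_j\sum_ea_e^j\bigl(A_e(\phi^j)-\tfrac13V(\phi^j)\bigr).
\end{equation}

\emph{3. Detection.} Along a further subsequence, each profile has either $|x_n^j|=O(t_n)$ or $|x_n^j|/t_n\to\infty$. In the first case it is solitary by Proposition~\ref{ballistic}. It then has $\cP=0$, and by \eqref{poh} it contributes zero to \eqref{Xi3}, whatever its weights are.

In the second case $\lambda_n^j\gtrsim T^{-\gamma}$ by (b). A ball about $x_n^j$ of radius $O(\lambda_n^j)$ therefore carries mass $\gtrsim T^{-2\gamma}$. Fix $L$, let $|z-x_{n,e}^j|\le L\ell$, and put $r:=(L+2)\ell$. For large $n$,
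\[
 \int_{z-r}^{z+r}\sigma\ge cT^{-2\gamma}>\frac{4(L+2)(\log T)^2}T=\frac{4r}h .
\]
Lemma~\ref{slope} gives $\partial_zb_e(t_n,z)=1$. Since $L$ is arbitrary, $a_e^j=1$ for all three directions. By \eqref{trace}, this profile contributes $\N(\phi^j)+\cP(\phi^j)\ge\cP(\phi^j)$ to \eqref{Xi3}.

Thus $\Xi_3$ detects all bubbles on $\cT_1$. By Proposition~\ref{selection}(ii), all bubbles along a set of full density are solitary, and $u$ resolves along this set.
\end{proof}

\section{Resolution into Ground States}
\subsection{The spectral condition}
The next lemma converts Theorems~\ref{mainthm} and \ref{localthm} into statements about ground states.

\begin{lemma}\label{spectral}
If $\beta(\phi)\le1$, then $\N(\phi)\ge0$. A solitary profile with $\beta(\phi)\le1$ is of the form $e^{i\theta}W_{\lambda,x}$. If $f_n$ satisfies \eqref{profiles} with finitely many profiles, then $\beta(f_n)\to\max_j\beta(\phi^j)$. In general, every weak limit $\phi$ of rescalings of $f_n$ satisfies $\beta(\phi)\le\liminf\beta(f_n)$.
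\end{lemma}
\begin{proof}
Testing the definition of $\beta$ with $|\phi|$ gives
\begin{equation}\label{betaN}
 V(\phi)\le\beta(\phi)\|\nabla|\phi|\|_2^2 .
\end{equation}
This proves the first assertion.

Let $Q$ be a real stationary state with $\beta(Q)\le1$. The form of $-\Delta-Q^4$ is nonnegative and vanishes at $|Q|$. Hence $-\Delta|Q|=|Q|^5$, and $|Q|>0$ by the maximum principle. By \cite{CGS}, $Q=\pm W_{\lambda,x}$. Since $W\notin L^2$, the velocity is zero.

The last assertion follows from Fatou's lemma and the scale invariance of $\beta$. For the third, $\beta(f)$ is the norm of the operator $|\nabla|^{-1}|f|^4|\nabla|^{-1}$, which is compact and depends continuously on $|f|^4\in L^{3/2}$. By orthogonality,
\[
 |f_n|^4-\sum_j\bigl|\phi^j_{\lambda_n^j,x_n^j}\bigr|^4\longrightarrow0\quad\text{in }L^{3/2}.
\]
The operators attached to distinct profiles are fixed compact operators conjugated by unitary maps whose relative positions tend weakly to zero. Their products therefore tend to zero in norm, and the norm of their sum tends to the largest of their norms.
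\end{proof}

In the setting of Theorem~\ref{mainthm}, it follows that $u$ resolves into ground states along a set of full density if and only if $\limsup\beta(u(t))\le1$ along such a set. The same resolution holds if no bubble has a larger $L^6$ norm than $W$.

\subsection{One-sided bounds at the threshold}
We use two known results. The first is the theorem of \cite{SZ,CH}: if $E(f)<E(W)$ and $A(f)<G$, then the solution with datum $f$ is global and belongs to $L^{10}(\R\times\R^3)$. The second is \cite[Theorem~1.1]{ChW}: if $E(f)=E(W)$ and $A(f)<G$, then the solution is global and scatters in at least one time direction. Let $\mathcal W:=\{e^{i\theta}W_{\lambda,x}\}$.

\begin{lemma}\label{oneside}
Suppose that
\[
 \limsup E(f_n)\le E(W),\qquad\limsup A(f_n)\le G,\qquad
 \inf_n\operatorname{dist}_{\dot H^1}(f_n,\mathcal W)>0 .
\]
Along a subsequence, the solutions with data $f_n$ are bounded in $L^{10}_{t,x}$ on $[0,\infty)$, or they are bounded in $L^{10}_{t,x}$ on $(-\infty,0]$.
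\end{lemma}
\begin{proof}
Apply the linear profile decomposition \cite{Keraani}. Kinetic energy and energy decouple, and $E\ge A/3$ on $\{A\le G\}$. So the nonlinear profiles have nonnegative energies with sum at most $E(W)$.

Suppose that each of these energies is less than $E(W)$. Then each profile lies below both thresholds and scatters by \cite{SZ,CH}. The nonlinear profile approximation \cite{KM,KV} bounds the solutions on all of $\R$.

Otherwise there is a single profile, of energy $E(W)$, and the remainder tends to zero in $\dot H^1$. If its time parameter is unbounded, then the free evolution of $f_n$ tends to zero in $L^{10}_{t,x}$ on one half-line, and the small-data theory applies there.

If the time parameter is bounded, then $f_n$ converges modulo symmetries to some $f\notin\mathcal W$ with $E(f)=E(W)$ and $A(f)\le G$. The equality $A(f)=G$ would make $f$ a Sobolev optimizer, so $A(f)<G$. By \cite{ChW} the solution with datum $f$ scatters in one direction, and stability gives the claim.
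\end{proof}

\subsection{Quantization and convergence at all times}
\begin{proof}[Proof of Theorem~\ref{groundthm}]
\emph{1. Boundedness and almost monotonicity.} By \eqref{betaN}, $2E(u_0)\ge(1-\beta(u(t))/3)A(u(t))$, so $u$ is bounded. Since $|U|=|u|$, \eqref{betaN} also gives
\begin{equation}\label{almost}
 \Xi_0(t)\ge-o(1),\qquad tH'(t)\le o(1).
\end{equation}
By Lemma~\ref{spectral}, every bubble has $\beta\le1$. Hence $\Xi_0$ detects all bubbles on the whole half-line, and every solitary bubble is a ground state.

Let $\cT$ be any set given by Proposition~\ref{selection}(i) for $\Xi_0$. The proof of \eqref{strong} applies along $\cT$. Every sequence $t_n\in\cT$ tending to infinity therefore has a subsequence on which, for some $J$,
\begin{equation}\label{quantized}
 d_J(t_n)\longrightarrow0,\qquad H(t_n)\longrightarrow2JE(W).
\end{equation}
Along it, $A(u(t_n))\ge JG-o(1)$ and $V(u(t_n))\to JG$. Thus $E(u_0)\ge JE(W)$.

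\emph{2. The number of bubbles.} Suppose that $H$ has no limit. Choose an interval $[a,b]$ strictly between its lower and upper limits and disjoint from $2E(W)\mathbb Z$. There are intervals $[s_n,s_n']$ tending to infinity on which $a\le H\le b$, with $H(s_n)=a$ and $H(s_n')=b$.

By \eqref{almost}, $s_n'/s_n\to\infty$. By \eqref{pc} and \eqref{almost}, the average of $|\Xi_0|$ over $[s_n,s_n']$ with respect to $dt/t$ tends to zero. So $[s_n,s_n']$ contains three consecutive intervals $I_k$ on which the average of $|\Xi_0|$ tends to zero. Proposition~\ref{selection}(i) gives times in $[s_n,s_n']$ satisfying \eqref{quantized}. This contradicts the choice of $[a,b]$.

Hence $H$ converges. By \eqref{pc} and \eqref{almost}, the average of $|\Xi_0|$ over $I_k$ tends to zero along all indices. Proposition~\ref{selection}(i) gives a set $\cT$ with $|\cT\cap[0,T]|/T\to1$. The integer $J$ in \eqref{quantized} is determined by $\lim H$, so $d_J\to0$ on $\cT$.

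Since $H=\frac23A(U)+\frac13\Xi_0$, we also have, as $t\to\infty$ without exceptional times,
\begin{equation}\label{alltimes}
 E(U(t))\longrightarrow JE(W),\qquad\limsup A(U(t))\le JG .
\end{equation}

\emph{3. No bubble.} If $J=0$, then \eqref{alltimes} gives $d_0(t)\to0$ and $\|u(t)\|_6\to0$. The Strichartz bound
\[
 \|\nabla u\|_{L^2L^6}\lesssim B+\|u\|_{L^\infty L^6}^4\|\nabla u\|_{L^2L^6}
\]
on compact subintervals of a late half-line gives $\nabla u\in L^2L^6$ there. So $u$ scatters.

\emph{4. One bubble.} Let $J=1$, and suppose that $d_1(t_n)\ge\varepsilon>0$ along some sequence $t_n\to\infty$. By \eqref{alltimes}, Lemma~\ref{oneside} applies to $f_n:=U(t_n)$. Assume that the solutions $v_n$ with these data have $L^{10}_{t,x}$ norm at most $L$ on $[0,\infty)$. The backward case is symmetric.

Since $\cT$ has density one, there are $t_n'\in\cT$ with $t_n'>t_n$ and $t_n'/t_n\to1$. On $\mathcal J_n:=[t_n,t_n'+\sqrt{t_n}]$ define
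\[
 \tilde u_n(s,y):=(t/t_n)^{3/2}U(t,ty/t_n),\qquad s:=t_n-t_n^2/t .
\]
This function is bounded in $\dot H^1$, has $\tilde u_n(0)=f_n$, and solves
\[
 (i\partial_s+\Delta)\tilde u_n=-(t_n/t)^4|\tilde u_n|^4\tilde u_n .
\]
The coefficient $(t_n/t)^4$ tends to $1$ uniformly on $\mathcal J_n$.

Consider an initial subinterval on which $\|\tilde u_n\|_{L^{10}}\le L+1$. Strichartz estimates show that $\tilde u_n$ solves \eqref{NLS} there up to an error whose gradient tends to zero in $L^2L^{6/5}$. Stability \cite{TV}, with $v_n$ as the comparison solution, improves the bound to $L+o(1)$. By continuity the bound holds on the whole interval. Thus
\begin{equation}\label{finite}
 \sup_n\|u\|_{L^{10}(\mathcal J_n\times\R^3)}<\infty .
\end{equation}

On the other hand, $u$ has a bubble along $t_n'$, with bounded scales $\lambda_n$. By Proposition~\ref{selection} and Lemma~\ref{spectral}, its limit solution is a stationary ground state. For every $S>0$, the interval $[t_n',t_n'+S\lambda_n^2]$ lies in $\mathcal J_n$ for large $n$. Weak lower semicontinuity gives
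\[
 \liminf_{n\to\infty}\|u\|_{L^{10}(\mathcal J_n\times\R^3)}^{10}\ge cS,
\]
with $c>0$ independent of $S$. This contradicts \eqref{finite}. Hence $d_1(t)\to0$ as $t\to\infty$, and Theorem~\ref{groundthm} is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} Y. Brenier and E. Grenier, \emph{Sticky particles and scalar conservation laws}, SIAM J. Numer. Anal. \textbf{35} (1998), 2317--2328.

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

\bibitem{CW} T. Cazenave and F. Weissler, \emph{The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$}, Nonlinear Anal. \textbf{14} (1990), 807--836.

\bibitem{ChW} M. Chen and H. Wang, \emph{Dynamics of subcritical threshold solutions for the three-dimensional energy-critical NLS}, arXiv:2611.09185.

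\bibitem{CH} P.-H. Chung and D. Han, \emph{Threshold scattering for the three-dimensional focusing energy-critical nonlinear Schr\"odinger equation}, arXiv:2610.10658.

\bibitem{CH2} P.-H. Chung and D. Han, \emph{Shape oscillations and fixed-profile decompositions for the three-dimensional focusing energy-critical nonlinear Schr\"odinger equation}, arXiv:2612.50874.

\bibitem{CGT} J. Colliander, M. Grillakis and N. Tzirakis, \emph{Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. \textbf{62} (2009), 920--968.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. \textbf{167} (2008), 767--865.

\bibitem{Ding} W.-Y. Ding, \emph{On a conformally invariant elliptic equation on $\R^n$}, Comm. Math. Phys. \textbf{107} (1986), 331--335.

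\bibitem{Dodson} B. Dodson, \emph{Global well-posedness and scattering for the focusing, cubic Schr\"odinger equation in dimension $d=4$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019), 139--180.

\bibitem{DJKM} T. Duyckaerts, H. Jia, C. Kenig and F. Merle, \emph{Soliton resolution along a sequence of times for the focusing energy critical wave equation}, Geom. Funct. Anal. \textbf{27} (2017), 798--862.

\bibitem{DKM} T. Duyckaerts, C. Kenig and F. Merle, \emph{Profiles for bounded solutions of dispersive equations, with applications to energy-critical wave and Schr\"odinger equations}, Commun. Pure Appl. Anal. \textbf{14} (2015), 1275--1326.

\bibitem{DM} T. Duyckaerts and F. Merle, \emph{Dynamic of threshold solutions for energy-critical NLS}, Geom. Funct. Anal. \textbf{18} (2009), 1787--1840.

\bibitem{Gerard} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. \textbf{3} (1998), 213--233.

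\bibitem{GV} J. Ginibre and G. Velo, \emph{On a class of nonlinear Schr\"odinger equations. II. Scattering theory, general case}, J. Funct. Anal. \textbf{32} (1979), 33--71.

\bibitem{Graf} G. M. Graf, \emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof}, Comm. Math. Phys. \textbf{132} (1990), 73--101.

\bibitem{JK} H. Jia and C. Kenig, \emph{Asymptotic decomposition for semilinear wave and equivariant wave map equations}, Amer. J. Math. \textbf{139} (2017), 1521--1603.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KM} C. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. \textbf{166} (2006), 645--675.

\bibitem{Keraani} S. Keraani, \emph{On the defect of compactness for the Strichartz estimates of the Schr\"odinger equations}, J. Differential Equations \textbf{175} (2001), 353--392.

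\bibitem{KV} R. Killip and M. Visan, \emph{The focusing energy-critical nonlinear Schr\"odinger equation in dimensions five and higher}, Amer. J. Math. \textbf{132} (2010), 361--424.

\bibitem{NR} K. Nakanishi and T. Roy, \emph{Global dynamics above the ground state for the energy-critical Schr\"odinger equation with radial data}, Commun. Pure Appl. Anal. \textbf{15} (2016), 2023--2058.

\bibitem{NS} L. Natile and G. Savar\'e, \emph{A Wasserstein approach to the one-dimensional sticky particle system}, SIAM J. Math. Anal. \textbf{41} (2009), 1340--1365.

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 261--290.

\bibitem{SZ} Q. Su and Z. Zhao, \emph{Scattering below the ground state for the three-dimensional focusing energy-critical NLS}, arXiv:2609.30228.

\bibitem{Tao} T. Tao, \emph{A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations}, Dyn. Partial Differ. Equ. \textbf{4} (2007), 1--53.

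\bibitem{TV} T. Tao and M. Visan, \emph{Stability of energy-critical nonlinear Schr\"odinger equations in high dimensions}, Electron. J. Differential Equations (2005), no.~118.

\end{thebibliography}
\end{document}
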